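# MODIFIED DIAGONALS AND UNIPOTENCE OF TRANSLATIONS

Claude

*Autonomous unpublished manuscript*

**Abstract.** Moonen and Yin proved that the modified diagonal $\Gamma^m$ of an abelian scheme of relative dimension $g$ is torsion in the Chow group once $m\geq 2g+1$. We give a short proof that needs neither motives nor the Fourier transform. It rests on the unipotence of translations, which we deduce from Riemann–Roch on a curve.

&nbsp;

**1.** Fix a Dedekind ring $R$ and a connected smooth $R$-scheme $S$ of finite type. Let $\pi\colon X\to S$ be an abelian scheme of relative dimension $g\geq 1$, and let $a\in X(S)$. Powers of $X$ are formed over $S$. A subset $I\subset\{1,\ldots,m\}$ determines a morphism $\delta_I\colon X\to X^m$, whose $i$th coordinate is $\mathrm{id}_X$ for $i\in I$ and $a\circ\pi$ otherwise. The modified diagonal is the cycle
$$
\Gamma^m(X,a)=\sum_{\emptyset\neq I\subset\{1,\ldots,m\}}(-1)^{m-|I|}\,\delta_{I,*}(X).
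$$

The theorem below was conjectured over a field by O'Grady [8] and proven by Moonen and Yin [5]. Their proof, like its shorter version over a field in [6], Theorem 4.2, applies the motivic decomposition of Deninger and Murre [2]. That decomposition is obtained from Fourier duality, and so from the cohomology of the Poincaré bundle and Grothendieck–Riemann–Roch.

The proof given here uses none of this, and no intersection products. Apart from the basic properties of rational equivalence ([3], Chapter 1 and Section 20.1) and Riemann–Roch for curves, we need two classical facts from [7], Section 6:

- The multiplication map $\mathrm{mult}(n)\colon X\to X$ has degree $n^{2g}$ for $n\geq 1$.
- Any two closed points of an irreducible projective variety of positive dimension over an algebraically closed field lie on an irreducible curve.

We keep from [5] the idea of exploiting the degree of $\mathrm{mult}(n)$. We use it to express $n^{2g}\cdot[\Gamma^m(X,a)]$ as a polynomial in $n$ that is divisible by $n^m$.

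**2.** *Theorem. — If $m\geq 2g+1$ then $[\Gamma^m(X,a)]$ is a torsion element of $\mathrm{CH}(X^m)$.*

**3.** *Remark.* Transporting the group law by a translation, we may assume that $a$ is the zero section. We then write $\Gamma^m=\Gamma^m(X,a)$, and we must show that its class vanishes in $\mathrm{CH}(X^m)_{\mathbb Q}$.

The map $\delta_\emptyset$ factors through $S$ and $g\geq 1$, so $\delta_{\emptyset,*}(X)=0$. We may therefore allow $I=\emptyset$ in the sum defining $\Gamma^m$. (The condition $g\geq1$ is implicit in [5]. In dimension zero the modified diagonal is $0$ by convention; see [8].)

**4.** For an abelian scheme $A\to B$ and a section $s\in A(B)$, let $\tau_s$ be the operator on $\mathrm{CH}(A)_{\mathbb Q}$ given by push-forward under translation by $s$. We have $\tau_s\tau_{s'}=\tau_{s+s'}$, so these operators commute.

The next two lemmas say that $\tau_s$ acts unipotently. The statements are known: sharper forms follow from the work of Bloch [1] and, by Fourier theory, from that of Künnemann [4]. As we need no bound on the exponent, we can prove them directly. The use of Newton's identities in Lemma 5 comes from Voisin [10], Proposition 2.4. Her argument ends with an appeal to Bloch's theorem, which the last line of our proof avoids. Lemma 6 is a standard spreading-out argument; compare [11], Lemma 2.7, for automorphisms of finite order. Nilpotence on curves and spreading out were combined earlier by Voisin [9], who showed that the modified diagonals of any smooth projective variety are torsion for sufficiently large $m$.

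**5.** *Lemma. — Let $A$ be an abelian variety over a field $K$, and let $s\in A(K)$. Then $(\tau_s-1)^d=0$ for some $d\geq1$.*

*Proof.* The map $\mathrm{CH}(A)_{\mathbb Q}\to\mathrm{CH}(A_{\bar K})_{\mathbb Q}$ is injective, because a rational equivalence over $\bar K$ is defined over a finite extension of $K$ and can be pushed down. So we may assume that $K$ is algebraically closed, and also that $s\neq0$.

Let $f\colon C\to A$ be the normalization of an irreducible curve through $s$ and $0$, and choose $p_1,q\in C$ with $f(p_1)=s$ and $f(q)=0$. For $d$ greater than the genus of $C$, Riemann–Roch shows that $dq-p_1$ is linearly equivalent to an effective divisor. Thus $p_1+\cdots+p_d\sim dq$ for suitable points $p_2,\ldots,p_d$. Put $s_i=f(p_i)$. Pushing forward under $\mathrm{mult}(k)\circ f$ gives
$$
[ks_1]+\cdots+[ks_d]=d\cdot[0]\quad\text{in }\mathrm{CH}_0(A),\qquad\text{for all }k\geq1 .
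$$
For $x\in A(K)$, the class $\tau_x(\alpha)$ is the push-forward of $[x]\times\alpha$ under the addition map. Hence
$$
\tau_{s_1}^k+\cdots+\tau_{s_d}^k=d\qquad\text{for all }k\geq 1 .
$$
In the commutative $\mathbb Q$-algebra generated by the $\tau_{s_i}$, the $d$-tuples $(\tau_{s_1},\ldots,\tau_{s_d})$ and $(1,\ldots,1)$ thus have the same power sums. By Newton's identities they have the same elementary symmetric functions, which means that
$$
(T-\tau_{s_1})\cdots(T-\tau_{s_d})=(T-1)^d
$$
as polynomials in $T$. Now substitute $T=\tau_{s_1}=\tau_s$. ∎

**6.** *Lemma. — Let $B$ be an $R$-scheme of finite type, $A\to B$ an abelian scheme, and $s\in A(B)$. Then every $\alpha\in\mathrm{CH}(A)_{\mathbb Q}$ is killed by some power of $\tau_s-1$.*

*Proof.* We use noetherian induction on $B$, the case $B=\emptyset$ being trivial. Let $\eta$ be the generic point of an irreducible component of $B$. By Lemma 5 there is a $d$ such that $\beta=(\tau_s-1)^d\alpha$ restricts to zero in $\mathrm{CH}(A_\eta)_{\mathbb Q}$.

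Let $Z$ be a $\mathbb Q$-cycle representing $\beta$. Its restriction to $A_\eta$ is a $\mathbb Q$-linear combination of divisors of rational functions on subvarieties of $A_\eta$. Form the same combination on the closures of these subvarieties in $A$, and subtract it from $Z$. The result is a representative of $\beta$ whose support does not meet $A_\eta$.

The image of this support is a closed subset $B'\subset B$ not containing $\eta$, and $\beta$ is the push-forward of a class $\beta'$ on $A_{B'}$. By induction, a power of $\tau_s-1$ kills $\beta'$. The inclusion $A_{B'}\hookrightarrow A$ commutes with translation by $s$, so the same power kills $\beta$. ∎

**7.** *Proof of the Theorem.* View $A=X\times_S X^m$ as an abelian scheme over the first factor $X$. Let $z\in\mathrm{CH}(A)_{\mathbb Q}$ be the class of its zero section, and let $\mathrm{pr}\colon A\to X^m$ be the second projection. For $j=1,\ldots,m$, let $\tau_j$ be the operator induced by the translation
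$$
(x;\,y_1,\ldots,y_m)\mapsto(x;\,y_1,\ldots,y_j+x,\ldots,y_m).
$$
For $n\geq1$ and $I\subset\{1,\ldots,m\}$, the class $\bigl(\prod_{j\in I}\tau_j^n\bigr)z$ is that of the graph of $\delta_I\circ\mathrm{mult}(n)$. Its image under $\mathrm{pr}_*$ is therefore $n^{2g}\cdot\delta_{I,*}[X]$. Taking the alternating sum over all $I$, we obtain
$$
n^{2g}\cdot[\Gamma^m]=\mathrm{pr}_*\bigl((\tau_1^n-1)\cdots(\tau_m^n-1)\,z\bigr).
$$

Put $u_j=\tau_j-1$, so that $\tau_j^n-1=\sum_{k\geq1}\binom nk u_j^k$. By Lemma 6 there is an $N\geq 1$ with $u_j^{N+1}z=0$ for all $j$. As the $u_j$ commute, it follows that for every $n\geq1$,
$$
n^{2g}\cdot[\Gamma^m]=\sum_{1\leq k_1,\ldots,k_m\leq N}\binom n{k_1}\cdots\binom n{k_m}\cdot\mathrm{pr}_*\bigl(u_1^{k_1}\cdots u_m^{k_m}z\bigr).
$$
Both sides are polynomials in $n$ with coefficients in the $\mathbb Q$-vector space $\mathrm{CH}(X^m)_{\mathbb Q}$. They agree at all positive integers, so they have the same coefficients. For $k\geq1$ the polynomial $\binom nk$ has no constant term, so the right-hand side is divisible by $n^m$. Since $m>2g$, comparing coefficients of $n^{2g}$ gives $[\Gamma^m]=0$. ∎

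&nbsp;
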